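\documentclass[oneside]{amsbook}
\usepackage{amssymb,amsmath,amsthm}

\renewcommand{\thesection}{\thechapter.\arabic{section}}
\renewcommand{\thesubsection}{\thesection.\arabic{subsection}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bI}{{\mathbb I}}
\newcommand{\bH}{{\mathbb H}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fD}{{\mathfrak D}}
\newcommand{\fR}{{\mathfrak R}}
\newcommand{\fB}{{\mathfrak B}}
\newcommand{\cH}{{\mathcal H}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\chr}{char}
\newcommand{\step}[2]{\par\smallskip\noindent{\bf Step #1.}\quad{\it #2}\par\noindent}

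\begin{document}
\title{A short proof of the nonsingularity principle\\ for idealistic filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\setcounter{chapter}{-1}
\chapter{Introduction}

\section{Goal of this paper.}
We give a short proof of the \emph{nonsingularity principle}, the main theorem of Kawanoue's paper \cite[Theorem 4.2.1.1]{K}.

Kawanoue's program for resolution of singularities in characteristic $p$ replaces a hypersurface of maximal contact by a system of elements $h_1,\dots,h_N$ of an idealistic filtration $\bI$. Their levels are powers of $p$, and the hypersurfaces they define may be singular. The principle explains why the center of blowup is nonsingular all the same. Suppose that $\bI$ is saturated under differential operators and under radicals, and that it has infinite order modulo the $h_l$. Then
\begin{enumerate}
\item the $h_l$, with their levels, generate $\bI$, and
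\item all these levels are equal to $1$.
\end{enumerate}

We prove the theorem in its original generality: in every characteristic, over the local ring or its completion, and with no finiteness condition on $\bI$. The proof uses Hasse derivatives, Krull's intersection theorem and Nakayama's lemma. No result on idealistic filtrations is quoted.

\section{Overview of the proof.}

\subsection{The existing proofs.}
In \cite{K}, assertion (1) comes first. It is derived from the Coefficient Lemma \cite[Lemma 4.1.4.1]{K}, whose proof is an approximation argument in two indices. That lemma rests on three supporting lemmas \cite[4.1.2]{K}, which build approximate derivatives with respect to the $h_l$ and run an induction on a triple of integers. Assertion (2) is then deduced from (1) and from a characterization of the ideals generated by $p^e$-th powers \cite[Proposition 1.3.1.2]{K}, proved by passing to the completion.

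Kawanoue and Matsuki later proved a version that needs no radical saturation, and recovered the original theorem as a corollary \cite[Theorem A.1.1.1]{KM}. Their paper develops power series expansions with respect to the $h_l$ and a formal version of the Coefficient Lemma. These two are the proofs of the principle known to us, and they are the ones referred to in \cite{KM2}.

\subsection{Our approach.}
The labor in (1) comes from treating elements of level greater than $1$ as if they were coordinates. By (2), there are no such elements. So we prove (2) first.

This is possible because (2) concerns only the single ideal $J=(h_1,\dots,h_N)$. Krull's theorem shows at once that $J$ is the ideal of $\bI$ at every level in $(0,1]$, and therefore $J$ is radical. A truncated Taylor formula shows that each element of $J$ is a $p$-th power modulo $\fm J$ and the generators of level $1$, where $\fm$ is the maximal ideal. As $J$ is radical, such a $p$-th power itself lies in $\fm J$. By Nakayama's lemma the generators of level $1$ already generate $J$, which gives (2). The $h_l$ are now coordinates, and (1) amounts to reading off Taylor coefficients.

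No coefficient lemma, expansion in the $h_l$, or passage to the completion is needed.

\section{Origin of the ideas.}
The idea of playing $p$-th powers against radicality is Kawanoue's, from his proof of (2). Our Lemma \ref{key} is a relative form of one implication of his Proposition 1.3.1.2. The operator with which we prove it is a variant of the projector in the proof of Cartier descent \cite[Theorem 5.1]{Katz}. Reading off Taylor coefficients is the classical way of comparing ordinary and differential powers of an ideal; see \cite{DDGHN}. A related smoothness criterion for the singular locus of a Rees algebra, attributed to Hironaka, appears in \cite[Theorem 6.5]{BV}. We do not use it.

The normal form in Theorem \ref{dsat} is due to Kawanoue and Matsuki. We have not made a line-by-line comparison with the proof in their appendix. As we recall it, that proof relies on the formal coefficient lemma and replaces the generators inductively by $p^e$-th powers, so we claim no novelty for this inductive scheme.

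What we add is the reversal of (1) and (2), the direct argument for each, and the matrix argument of Proposition \ref{gen}, which replaces the coefficient lemmas when radical saturation is not assumed.

\section{Outline of the paper.}
Chapter 1 recalls the Hasse derivatives and proves the one lemma we need. Chapter 2 states and proves the nonsingularity principle. Chapter 3 is a supplement, not used in Chapter 2, in which the same method yields the version without radical saturation.

\section{Preliminaries.}

\subsection{The base ring.}
Throughout, $k$ is an algebraically closed field. The ring $R$ is the local ring at a closed point of a smooth $d$-dimensional variety over $k$, or the completion of that local ring. Its maximal ideal is $\fm$. If $\chr k=p>0$ and $q$ is a power of $p$, then $R^q$ denotes the subring of $q$-th powers.

\subsection{Idealistic filtrations.}
We follow the terminology of \cite[2.1]{K}. An \emph{idealistic filtration} $\bI$ is a family of ideals $\bI_a\subset R$, $a\in\bR$, such that
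\[
\bI_0=R,\qquad \bI_a\bI_b\subset\bI_{a+b},\qquad \bI_a\subset\bI_b\ \text{ for } b\le a .
\]
We write $(f,a)\in\bI$ for $f\in\bI_a$, and call $a$ the level. The smallest idealistic filtration containing a set $T$ of such pairs is denoted by $G(T)$. The \emph{support} of $\bI$ is
\[
\Supp(\bI)=\{Q\in\Spec R\ ;\ \ord_Q(f)\ge a\text{ for all }(f,a)\in\bI\text{ with }a>0\}.
\]
The filtration $\bI$ is said to be
\begin{itemize}
\item \emph{$\fD$-saturated} if $D(\bI_a)\subset\bI_{a-t}$ for every differential operator $D$ over $k$ of degree $\le t$;
\item \emph{$\fR$-saturated} if $f^n\in\bI_{na}$ with $n\in\bZ_{>0}$ implies $f\in\bI_a$, and if $\bI_a=\bigcap_{b<a}\bI_b$ for all $a$;
\item \emph{$\fB$-saturated} if it has both properties.
\end{itemize}

\chapter{Differential operators and $p^e$-th powers}

In this chapter we fix a regular system of parameters $x=(x_1,\dots,x_d)$ of $R$.

\section{Hasse derivatives.}

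\subsection{Definition and first properties.}
There is a $k$-algebra homomorphism
\[
R\longrightarrow R[[T_1,\dots,T_d]],\qquad
f\longmapsto\sum_{\alpha\in\bZ_{\ge0}^d}\partial_\alpha(f)\,T^\alpha ,
\]
which sends $x_i$ to $x_i+T_i$, where $\partial_0$ is the identity and $\partial_\alpha$ is a differential operator of degree $\le|\alpha|$. For the local ring see \cite[16.11.2]{EGA}. For the completion $k[[x]]$ it is the substitution $f(x)\mapsto f(x+T)$. Thus
\[
\partial_\alpha(x^\beta)=\binom{\beta}{\alpha}x^{\beta-\alpha},
\qquad
\partial_\alpha(fg)=\sum_{\beta+\gamma=\alpha}\partial_\beta(f)\,\partial_\gamma(g).
\]
We write $\partial_i^{(j)}$ for the coefficient of $T_i^j$.

Suppose that $\chr k=p>0$ and that $q$ is a power of $p$. The image of $g^q$ is congruent to $g^q$ modulo $(T_1^q,\dots,T_d^q)$. Hence $\partial_\alpha$ is $R^q$-linear whenever all $\alpha_i<q$.

\subsection{Generators over the $q$-th powers.}
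For $q$ as above we have the standard equality
\begin{equation}\label{span}
R=\sum_{0\le\beta_1,\dots,\beta_d<q}R^q\,x^\beta .
\end{equation}
For $R=k[[x]]$, sort the exponents modulo $q$ and use $k=k^q$. Otherwise $R$ is a localization of a finitely generated $k$-algebra $A$. Then $A$ is finite over $A^q$, and $R$ is finite over the local ring $R^q$ because $a/s=as^{q-1}/s^q$. The monomials in \eqref{span} span $R/(x_1^q,\dots,x_d^q)$ over $k=k^q$, so Nakayama's lemma over $R^q$ gives \eqref{span}.

\section{The truncated Taylor formula.}

\subsection{Statement and proof of the lemma.}

\begin{lem}\label{key}
Suppose that $\chr k=p>0$. Let $q=p^e$ with $e\ge0$, let $r_1,\dots,r_d$ be integers with $1\le r_i\le q$, and set $\fa=(x_i^{r_i}\ ;\ r_i<q)$. Let $J$ be an ideal having a set of generators $h$ such that
\[
\partial_i^{(j)}h\in J\qquad(1\le i\le d,\quad 0<j<r_i).
\]
Then for every $f\in J$ there is $g\in R$ with $f\equiv g^q \pmod{\fa+\fm J}$.
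\end{lem}

\begin{proof}
Consider the $R^q$-linear operators
\[
\pi_i=\sum_{0\le j<r_i}(-x_i)^j\,\partial_i^{(j)},\qquad \pi=\pi_1\circ\dots\circ\pi_d .
\]
By the product rule, $\partial_i^{(j)}J\subset J$ for $j<r_i$. So $\pi_i-\mathrm{id}$ maps $J$ into $\fm J$, and hence $\pi(f)\equiv f\pmod{\fm J}$.

On the other hand,
\[
\pi(x^\beta)=x^\beta\prod_{i=1}^d\ \sum_{0\le j<r_i}(-1)^j\binom{\beta_i}{j}.
\]
Let $\beta\ne0$ have all entries less than $q$, and pick $i$ with $\beta_i>0$. If $\beta_i<r_i$, the $i$-th factor is $(1-1)^{\beta_i}=0$. If $\beta_i\ge r_i$, then $r_i<q$ and $x^\beta\in\fa$. In both cases $\pi(x^\beta)\in\fa$. Writing $f=\sum g_\beta^q x^\beta$ by \eqref{span}, we obtain $\pi(f)\equiv g_0^q\pmod{\fa}$.
\end{proof}

\chapter{Nonsingularity principle}

\section{Setting and statement.}

\subsection{Setting.}\label{setting}
Let $\bI$ be an idealistic filtration over $R$. Let $\cH=\{h_1,\dots,h_N\}\subset R$, and let $q_1\le\dots\le q_N$ be integers of the form $q_l=p^{e_l}$, $e_l\ge0$, if $\chr k=p>0$. In characteristic zero all $q_l$ are $1$. We assume:
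\begin{enumerate}
\item[(i)] $h_l\in\fm^{q_l}$, and its class in $\fm^{q_l}/\fm^{q_l+1}$ is $v_l^{q_l}$ for some $v_l\in\fm/\fm^2$;
\item[(ii)] $v_1,\dots,v_N$ are linearly independent over $k$;
\item[(iii)] $h_l\in\bI_{q_l}$ for all $l$.
\end{enumerate}
These are the conditions of \cite[4.1.1, 4.1.3]{K}. There (ii) is stated for Frobenius powers of the $v_l$, which is equivalent because $k$ is perfect. By (i) and (ii) there is a regular system of parameters $x$ with
\[
h_l\equiv x_l^{q_l}\pmod{\fm^{q_l+1}}\qquad(1\le l\le N).
\]
We call such a system \emph{associated} to $\cH$. We set
\[
J=(h_1,\dots,h_N)\subset\fm,\qquad \bH=\{(h_l,q_l)\ ;\ 1\le l\le N\},
\]
and
\[
\ord_\cH(f)=\sup\{n\ ;\ f\in\fm^n+J\},\qquad
\mu_\cH(\bI)=\inf_{(f,a)\in\bI,\ a>0}\frac{\ord_\cH(f)}{a}.
\]
Krull's intersection theorem gives $\bigcap_n(\fm^n+J)=J$. Therefore the condition $\mu_\cH(\bI)=\infty$ says exactly that
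\begin{equation}\label{star}
\bI_a\subset J\qquad\text{for all }a>0 .
\end{equation}

\subsection{Statement of the principle.}

\begin{thm}[Kawanoue]\label{main}
In Setting \ref{setting}, suppose that $\bI$ is $\fB$-saturated and that $\mu_\cH(\bI)=\infty$. Then
\begin{enumerate}
\item $\bI=G(\bH)$, and
\item $q_l=1$ for all $l$.
\end{enumerate}
Moreover $\Supp(\bI)=V(\cH)$, and this locus is nonsingular.
\end{thm}

\section{Proof of the principle.}

\begin{proof}[Proof of Theorem \ref{main}]
Let $s$ be the number of indices $l$ with $q_l=1$. Choose an associated system $x$ with $x_l=h_l$ for $l\le s$.

\step{1}{The ideal $J$ is radical.}
If $g^n\in J$, then $g^n\in\bI_1$ by (iii). So $g\in\bI_{1/n}$ by $\fR$-saturation, and $g\in J$ by \eqref{star}.

\step{2}{All the levels are $1$.}
We may assume that $\chr k=p>0$. Let $i>s$ and $0<j<p$. Then $\partial_i^{(j)}h_l=0$ for $l\le s$. For $l>s$ we have $q_l\ge p>j$, so that
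\[
\partial_i^{(j)}h_l\in\bI_{q_l-j}\subset J .
\]
Hence Lemma \ref{key} applies with $q=p$, with $r_i=1$ for $i\le s$, and with $r_i=p$ for $i>s$. Here $\fa=(x_1,\dots,x_s)\subset J$.

Given $f\in J$, the lemma provides $g$ with $f\equiv g^p\pmod{\fa+\fm J}$. Then $g^p\in J$, so $g\in J$ by Step 1, and so $g^p\in\fm J$. Thus $J=\fa+\fm J$, and Nakayama's lemma gives $J=\fa$.

If $s<N$, the image of $h_{s+1}$ in the regular local ring $R/\fa$ has the nonzero leading form $v_{s+1}^{q_{s+1}}$. This contradicts $h_{s+1}\in J=\fa$. Hence $s=N$, which is assertion (2).

\step{3}{We have $\bI_a=J^{\lceil a\rceil}$ for all $a>0$.}
Now $J=(x_1,\dots,x_N)$. The inclusion $J^{\lceil a\rceil}\subset\bI_a$ follows from $J\subset\bI_1$. For the converse, let $f\in\bI_a$, and suppose that $f\in J^t$ for an integer $t$ with $0\le t<a$. Write
\[
f=\sum_{|\beta|=t}c_\beta x^\beta\qquad(c_\beta\in R),
\]
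where the monomials involve only $x_1,\dots,x_N$. For each of these $\beta$, the product rule gives $\partial_\beta f\equiv c_\beta\pmod J$. But $\partial_\beta f\in\bI_{a-t}\subset J$. So all $c_\beta$ lie in $J$, and $f\in J^{t+1}$. Starting from $t=0$, we reach $f\in J^{\lceil a\rceil}$.

\step{4}{Conclusion.}
Every idealistic filtration containing $\bH$ contains $J^{\lceil a\rceil}$ at level $a>0$. So Step 3 proves assertion (1). It also shows that a prime containing $J$ lies in $\Supp(\bI)$. At any other prime some $h_l\in\bI_1$ is a unit, so that prime is not in the support. Thus $\Supp(\bI)=V(J)$, and $R/J=R/(x_1,\dots,x_N)$ is regular.
\end{proof}

\chapter{The principle without $\fR$-saturation}

In this chapter we keep Setting \ref{setting} and the hypothesis $\mu_\cH(\bI)=\infty$, but we assume only that $\bI$ is $\fD$-saturated. Levels greater than $1$ can now occur. We show that assertion (1) still holds, as noted in \cite[Remark 4.2.1.2 (4)]{K}, and that the support is still nonsingular, as proved in \cite{KM}.

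\section{Generation.}

\subsection{Description of the filtration by derivatives.}
For $B=(b_1,\dots,b_N)\in\bZ_{\ge0}^N$, put
\[
h^B=h_1^{b_1}\cdots h_N^{b_N},\qquad [B]=(q_1b_1,\dots,q_Nb_N,0,\dots,0)\in\bZ_{\ge0}^d .
\]
For an integer $t\ge0$, let $F_t$ be the ideal generated by the $h^B$ with $|[B]|\ge t$. Then $F_0=R$, $JF_t\subset F_{t+1}$ and $F_t\subset G(\bH)_t\subset\bI_t$.

\begin{prop}\label{gen}
Let $x$ be associated to $\cH$. For $a>0$ and $f\in R$, the following are equivalent:
\begin{enumerate}
\item[(a)] $f\in\bI_a$;
\item[(b)] $\partial_\alpha f\in J$ for all $\alpha$ with $|\alpha|<a$;
\item[(c)] $f\in F_{\lceil a\rceil}$.
\end{enumerate}
In particular, $\bI=G(\bH)$.
\end{prop}

\begin{proof}
The implication (c)$\Rightarrow$(a) is clear, and (a)$\Rightarrow$(b) follows from $\fD$-saturation and \eqref{star}. Assume (b). It suffices to show that $f\in F_t$ implies $f\in F_{t+1}$ for each integer $t$ with $0\le t<a$. Write
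\[
f=\sum_{|[B]|=t}c_Bh^B+f',\qquad f'\in F_{t+1},
\]
and let $|[C]|=t$. By (a)$\Rightarrow$(b), the ideal $J$ contains $\partial_{[C]}f'$, and also $\partial_\gamma h^B$ for $|\gamma|<t$. It contains $\partial_{[C]}f$ by assumption. The product rule therefore gives
\[
\sum_{|[B]|=t}c_B\,\partial_{[C]}(h^B)\in J\qquad\text{for every $C$ with }|[C]|=t .
\]
We have $h^B\equiv x^{[B]}\pmod{\fm^{t+1}}$, and $\partial_{[C]}(\fm^{t+1})\subset\fm$ by the product rule. So the square matrix $\bigl(\partial_{[C]}h^B\bigr)_{C,B}$ is the identity modulo $\fm$, and hence is invertible over $R$. It follows that all $c_B$ lie in $J$, and so $f\in F_{t+1}$.
\end{proof}

\section{Normal form.}

\subsection{Statement and proof.}

\begin{thm}[Kawanoue--Matsuki]\label{dsat}
There is a regular system of parameters $(z_1,\dots,z_d)$ of $R$ such that
\[
\bI=G\bigl(\{(z_l^{q_l},q_l)\ ;\ 1\le l\le N\}\bigr).
\]
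Consequently $\Supp(\bI)=V(z_1,\dots,z_N)$ is nonsingular.
\end{thm}

\begin{proof}
In characteristic zero the $h_l$ are part of a regular system of parameters, and we take $z_l=h_l$. In characteristic $p>0$ we modify the $h_l$ one at a time, preserving conditions (i)--(iii) and the ideal $J$, and hence also \eqref{star}. Suppose that $x$ is associated to $\cH$ and that $h_l=x_l^{q_l}$ for all $l<n$, where $1\le n\le N$. Put $q=q_n$.

\step{1}{Replacing $h_n$ by a $q$-th power.}
Set $r_i=q_i$ for $i<n$ and $r_i=q$ for $i\ge n$, and let $0<j<r_i$. For $l<n$ we have $\partial_i^{(j)}(x_l^{q_l})=0$. For $l\ge n$ we have $j<q_l$, so $\partial_i^{(j)}h_l\in\bI_{q_l-j}\subset J$. Lemma \ref{key} thus provides $g\in R$ with
\begin{equation}\label{cong}
h_n\equiv g^q\pmod{(h_1,\dots,h_{n-1})+\fm J}.
\end{equation}
Then $g^q\in J$, and by Nakayama's lemma $J$ is unchanged when $h_n$ is replaced by $g^q$. Since $\partial_\alpha(g^q)=0$ for $0<|\alpha|<q$, Proposition \ref{gen} shows that $g^q\in\bI_q$.

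\step{2}{Replacing $x_n$ by $g$.}
The $h_l$ with $l\ge n$ lie in $\fm^q$. So \eqref{cong} gives
\[
(g-x_n)^q\in(x_1,\dots,x_{n-1})+\fm^{q+1}.
\]
Taking orders in the regular local ring $R/(x_1,\dots,x_{n-1})$, we find
\[
g-x_n\in(x_1,\dots,x_{n-1})+\fm^2 .
\]
Hence replacing $x_n$ by $g$ yields a regular system of parameters. The new set $\cH$, with $g^q$ in place of $h_n$, satisfies (i)--(iii), and the new system is associated to it. This completes the induction step.

\smallskip
After $N$ steps we have $h_l=z_l^{q_l}$ for all $l$. In either characteristic, Proposition \ref{gen} applied to this final set gives the first assertion, together with $\bI_a\subset(z_1,\dots,z_N)^{\lceil a\rceil}$ for $a>0$. So $V(z_1,\dots,z_N)\subset\Supp(\bI)$. At any other prime, some $z_l^{q_l}\in\bI_{q_l}$ is a unit, so that prime is not in the support.
\end{proof}

\end{document}
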